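\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\solution}{\bullet\quad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\par\noindent{\LARGE\bf
Rigidity and classification of band-limited solutions\\
of multi-layer quasi-geostrophic problem
\par}

\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
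We classify the solutions of the multi-layer quasi-geostrophic problem
that are spatially homogeneous (for instance periodic, almost periodic or stationary random)
and whose spatial Fourier spectrum stays in a bounded set.
The spectrum may be infinite or continuous, and the number of layers is arbitrary.
The classification rests on a rigidity theorem for any scalar transported by a planar incompressible flow,
whatever the relation between the two:
if both are band-limited and homogeneous, then the Jacobian of their fluctuations vanishes identically.
Every such solution therefore solves the linearized model.
In a layer with nonzero mean gradient of potential vorticity,
the fluctuations of the stream function and of the potential vorticity
either depend on a single spatial coordinate or are proportional.
For the two-dimensional Euler, barotropic vorticity and Charney--Hasegawa--Mima equations,
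only parallel flows and travelling solutions of the Helmholtz equation remain.
This extends a theorem of Elgindi, Hu and \v Sver\'ak from finitely many modes to arbitrary compact spectra.
With several layers there are further solutions, and we construct two families of them.
}\par\vspace{4mm}

\tableofcontents

\section{Introduction}

The classical exact wave solutions of geophysical fluid dynamics come from one mechanism.
Linear waves are superposed in such a way that their mutual advection cancels,
and the superposition then solves the nonlinear model at any amplitude.
Rossby waves and many generalized Beltrami flows arise in this way, see~\cite{draz2006A,prug2021a}.
It is natural to ask whether there are also exact solutions
in which a bounded range of scales interacts nontrivially without exciting smaller scales.
Such solutions would be exact spectral truncations of the model with genuinely nonlinear dynamics.

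For layered quasi-geostrophic models, exact solutions have been sought systematically by symmetry methods.
The two-layer model was treated in~\cite{bihl2011a}.
Koval, Bihlo and Popovych~\cite{kova2026a} carried out all Lie reductions for an arbitrary number of layers.
Their main families of bounded waves are of two kinds.
One consists of superpositions of Rossby waves with collinear wave vectors.
The other consists of Herglotz wave functions, obtained by postulating
that the potential vorticity of each layer is an affine function of its stream function.
They propose to look for further solutions by non-Lie methods.
No particular ansatz can show that a list of solutions is complete.
For this, one has to fix an intrinsic class of solutions and determine all its members.
Herglotz wave functions and finite superpositions of plane waves share an intrinsic property:
they are \emph{band-limited}, that is, their spatial spectrum stays in a bounded set.

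The closest known results of this type concern finite spectra.
Elgindi, Hu and \v Sver\'ak \cite[Theorem~5.1]{elgi2017a} proved
that a mean-free solution of the Euler equations on the two-torus with finitely many Fourier modes is stationary,
and that its modes lie on a line through the origin or on a circle centred at the origin.
Kishimoto and Yoneda~\cite{kish2022a} treated arbitrary finite sets of wave vectors in three dimensions.
Li, Liu and Zhang~\cite{li2026a} considered viscous flows of finite energy
with finitely many modes in one periodic variable.
These proofs isolate an extreme frequency and use the explicit interaction coefficients of the equation.
An infinite bounded spectrum need not have isolated extreme points,
and the interaction coefficients of a layered model can degenerate in many ways.
Rigidity theorems of a different nature are known for stationary Euler flows~\cite{elgi2024a,hame2019a}.

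In this paper we classify the band-limited solutions of the multi-layer model under the assumption of spatial homogeneity.
This assumption covers periodic, quasi-periodic and almost periodic flows
and almost every realization of a spatially stationary random flow.
In this class, cancellation of the nonlinearity turns out to be the only mechanism.
Moreover, this has nothing to do with the particular model.
It is a property of transport by a planar incompressible flow.

The model and the class of solutions are described in Section~\ref{sec:Model}.
Section~\ref{sec:Vanishing} contains the central result, Theorem~\ref{thm:Rigidity}:
if a scalar and the flow that transports it are band-limited and homogeneous,
then the Jacobian of their fluctuations is zero.
The proof takes place in~$\CC^2$.
The derivative of the stream function along a complex level curve of the scalar is the normal velocity of this curve.
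We show that it grows more slowly than any exponential.
A length--area argument in the spirit of Ahlfors~\cite{ahlf1935a} then shows
that the level curves of the two functions intersect with zero density.
To obtain the growth bound, we replace the solution by a Taylor polynomial of high degree on a very short time interval,
a device familiar from Yomdin's work on volume growth~\cite{yomd1987a}.

In Section~\ref{sec:Involution} we determine the pairs of band-limited functions with zero Jacobian.
Here we use common right factors of dependent entire functions, see~\cite{erem1996a},
and P\'olya's growth estimate for compositions~\cite{poly1926a}.

The classification for any number of layers is Theorem~\ref{thm:Classification} in Section~\ref{sec:Classification}.
It shows that the affine relation postulated in~\cite{kova2026a} is forced, for the fluctuations,
in every nonparallel layer with nonzero mean gradient of potential vorticity.
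In the absence of mean shear, and for generic stratification,
the two kinds of waves found in~\cite{kova2026a} are the only ones (Corollary~\ref{cor:NoShear}).

In Section~\ref{sec:OneLayer} we remove the condition on the mean gradient for a single layer
and thus settle the case of the Euler equations (Theorem~\ref{thm:OneLayer}).
The exact solutions of Section~\ref{sec:Examples} show that this condition cannot be removed for several layers.
Section~\ref{sec:Conclusion} discusses the limits of the results.
Families of exact solutions are flagged with the sign~$\bullet$.

\section{Multi-layer quasi-geostrophic problem}\label{sec:Model}

\subsection{Mathematical model}

Let $x=(x_1,x_2)$ be the eastward and northward coordinates, and let $\{f,g\}:=\p_1f\,\p_2g-\p_2f\,\p_1g$.
The stream functions $\psi=(\psi^1,\dots,\psi^m)^{\mathsf T}$ and the potential vorticities of the $m$ layers satisfy
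\begin{gather}\label{eq:Model}
q^i_t+\{\psi^i,q^i\}=0,\quad q^i:=\Delta\psi^i+(\mathsf F\psi)^i+\beta x_2,\quad i=1,\dots,m.
\end{gather}
Here $\beta\in\R$.
For $m\geqslant2$, the vertical coupling matrix is given by
\[
(\mathsf F\psi)^i=f_{i,i-1}(\psi^{i-1}-\psi^i)+f_{i,i+1}(\psi^{i+1}-\psi^i),
\]
where $f_{1,0}=f_{m,m+1}=0$, the other coefficients are positive,
and $H_if_{i,i+1}=H_{i+1}f_{i+1,i}$ for the layer thicknesses $H_i>0$.
This matrix has simple eigenvalues $\lambda_1<\dots<\lambda_m=0$ with eigenvectors $e_1,\dots,e_m$,
and $e_m=(1,\dots,1)^{\mathsf T}$ \cite[Section~2.3]{kova2026a}.

We also allow $m=1$, with $\mathsf F$ equal to a number $\lambda\leqslant0$.
This gives the Charney--Hasegawa--Mima equation ($\lambda<0$),
the barotropic vorticity equation ($\lambda=0$) and the Euler equations ($\lambda=\beta=0$).

\subsection{Band-limited and homogeneous solutions}\label{sec:Class}

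The \emph{spectrum} of a function on~$\R^2$ is the support of its distributional Fourier transform.
Let $B_\sigma$ be the Banach space of bounded functions with spectrum in the disc $|\xi|\leqslant\sigma$.
Differentiation is a bounded operator on~$B_\sigma$.
Each $w\in B_\sigma$ extends to an entire function of $z=x+\ri y\in\CC^2$ with
$|w(z)|\leqslant\|w\|_\infty\re^{\sigma|y|}$.
Conversely, an entire function of exponential type that is bounded on~$\R^2$ belongs to some~$B_\sigma$,
and it is constant if its type is zero.

Let $K(w)$ denote the convex hull of the spectrum of~$w$.
By the Titchmarsh--Lions theorem \cite[Theorem~4.3.3]{horm1990A},
$K(w_1w_2)=K(w_1)+K(w_2)$ for nonzero $w_1,w_2\in B_\sigma$.
If $h\in B_\sigma$ is real and nonconstant, then its spectrum is symmetric, so $K(h-r)=K(h)$ for all $r\in\CC$.
Hence
\begin{gather}\label{eq:Hull}
K\big(Q(h)\big)=(\deg Q)K(h)\quad\mbox{for every nonzero polynomial }Q.
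\end{gather}
Such a function~$h$ takes every complex value on~$\CC^2$.
Otherwise some $h-r$ would be the exponential of an affine function,
which is impossible for a real bounded nonconstant~$h$.

\begin{definition}
A \emph{band-limited transport pair} on an open time interval~$I$ is a pair of real functions $f(t,x)$ and~$g(t,x)$ such that
\begin{gather}\label{eq:Transport}
g_t+\{f,g\}=0
\end{gather}
and, for some $\sigma>0$ and $b\in\R^2$,
the map $t\mapsto(\nabla f,\,g-b\cdot x)$ belongs to $C^\infty(I;B_\sigma^3)$.
A solution of~\eqref{eq:Model} is \emph{band-limited} if each $(\psi^i,q^i)$ is such a pair.
\end{definition}

No relation between $f$ and~$g$ other than~\eqref{eq:Transport} is assumed.
The velocity is bounded, but the stream function need not differ from a linear function by a bounded one.

The \emph{hull}~$\Omega$ of a pair is the closure in $C^\infty(I\times\R^2)$
of the set of spatial translates of $(\nabla f,\,g-b\cdot x)$.
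It is compact.
The hull of a solution of~\eqref{eq:Model} is defined in the same way, using all layers together.

\begin{definition}
A band-limited pair or solution is \emph{homogeneous}
if its hull carries an ergodic translation-invariant probability measure of full support.
\end{definition}

Pairs for which $\nabla f$ and $g-b\cdot x$ are almost periodic in~$x$ are homogeneous, with the Haar measure on the hull.
So is almost every realization of a random band-limited pair whose law is invariant under spatial translations,
because the orbit of almost every point is dense in the support of its ergodic component.

We fix such a measure and denote the expectation by~$\langle\,\cdot\,\rangle$.
Since the support is full, a closed condition that holds almost surely holds on the whole hull, and hence for the given pair.
The mean velocity~$U$ and the \emph{fluctuations} $\varphi$ and~$\zeta$ are
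\[
U(t):=\langle(-\p_2f,\p_1f)\rangle,\quad
\varphi:=f-\langle\nabla f\rangle\cdot x,\quad
\zeta:=g-b\cdot x-\gamma(t),\quad \gamma:=\langle g-b\cdot x\rangle .
\]
The function~$\varphi$ is always understood up to a summand that depends on~$t$ only.

The spectral theorem identifies the zero-mean subspace of $L^2(\Omega)$ with a space $L^2(X)$
on which the translation by~$x$ acts as multiplication by $\re^{\ri\xi\cdot x}$,
for a measurable map $\xi\colon X\to\R^2$.
By ergodicity, $\xi\ne0$ almost everywhere.
We call the points of~$X$ \emph{modes}.
The images of the random variables $\zeta(t,0)$ and $\nabla\varphi(t,0)$
are written as $\hat\zeta(t)$ and $\ri\xi\hat\varphi(t)$.
They vanish where $|\xi|>\sigma$.
In the almost periodic case, these are the usual Fourier coefficients.

\begin{notation}
A tuple of functions of~$x$ is called \emph{parallel} if all of them are functions of one real linear form in~$x$.
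This is a closed condition.
The objects $U$, $b$, $\gamma$, $\varphi$ and~$\zeta$ of the $i$th layer carry the superscript~$i$.
The dot product is extended to~$\CC^2$ bilinearly.
\end{notation}

\section{Vanishing of the nonlinearity}\label{sec:Vanishing}

For an entire function~$F$ on~$\CC^2$ we set
\[
L_F:=\log(1+|F|^2),\quad \omega_F:=\ri\p\bar\p L_F=\frac{\ri\,\rd F\wedge\rd\bar F}{(1+|F|^2)^2}.
\]
The form $\omega_F$ is closed and nonnegative.
With $\rd V$ the Lebesgue measure on~$\CC^2$,
\begin{gather}\label{eq:Wedge}
\omega_F\wedge\omega_G=\frac{4|\{F,G\}|^2\,\rd V}{(1+|F|^2)^2(1+|G|^2)^2}.
\end{gather}
Integrating the Laplacian of~$L_F$ against a cutoff function, we obtain
\begin{gather}\label{eq:Mass}
\int_{|z|<3R}\frac{|\nabla F|^2\,\rd V}{(1+|F|^2)^2}\leqslant CR^2\max_{|z|\leqslant4R}L_F .
\end{gather}
In the same way, for an entire function of one variable,
\begin{gather}\label{eq:Mass1}
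\int_{|t|<1/2}\frac{|F'(t)|^2\,\rd A(t)}{(1+|F(t)|^2)^2}\leqslant C\max_{|t|\leqslant1}L_F ,
\end{gather}
where $\rd A$ is the area measure.
In these inequalities and in the next two lemmas, $C$ denotes absolute constants.

The first lemma bounds the number of intersections of level curves of $F$ and~$G$
by the logarithm of the Dirichlet integral of~$F$ along the level curves of~$G$.

\begin{lemma}\label{lem:LengthArea}
Let $F$ and~$G$ be entire functions on~$\CC^2$, and let $\chi$ be a smooth real function with compact support.
Put
\[
E:=\int\ri\p\chi\wedge\bar\p\chi\wedge\omega_G,\quad
D:=\int\chi^2\,\ri\,\rd F\wedge\rd\bar F\wedge\omega_G,\quad
n:=\sup_{a\in\CC}\int\chi^2\omega_{F-a}\wedge\omega_G .
\]
Then $n\leqslant C(1+E)\log(2+D)$.
\end{lemma}

\begin{proof}
Note that $n\leqslant D<\infty$.
By Stokes' theorem and the Cauchy--Schwarz inequality,
\[
\int\chi^2\omega_{F-a}\wedge\omega_G
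=-2\int\chi\,\ri\p\chi\wedge\bar\p L_{F-a}\wedge\omega_G
\leqslant2E^{1/2}\left(\int\chi^2\frac{\ri\,\rd F\wedge\rd\bar F}{1+|F-a|^2}\wedge\omega_G\right)^{1/2}.
\]
For $\rho\geqslant2$ and all $w\in\CC$ we have
\[
\frac1{1+|w|^2}\leqslant\frac1{\rho^2}+C\int_{|c|<\rho+1}\frac{\rd A(c)}{(1+|w-c|^2)^2(1+|c|^2)} .
\]
For $|w|>\rho$ this is obvious, and for $|w|\leqslant\rho$ it suffices to integrate over $|c-w|<1$.
Taking $w=F-a$, we see that the integral in the large parentheses is at most $D\rho^{-2}+Cn\log\rho$.
With $\rho=2+D$ this gives $n^2\leqslant4E\big(1+Cn\log(2+D)\big)$, and the claim follows.
\end{proof}

The next lemma does not use homogeneity.

\begin{lemma}\label{lem:Key}
Let $(f,g)$ be a band-limited transport pair, let $t_0\in I$, and put $\zeta:=g(t_0,\cdot)-b\cdot x$.
Let $0\leqslant\varepsilon\leqslant\sigma$,
and let $\phi\in B_\sigma$ satisfy $\nabla\big(f(t_0,\cdot)-\phi\big)\in B_\varepsilon^2$.
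Then, for every $a\in\CC$,
\[
\limsup_{R\to\infty}\ \sup_{x_0\in\R^2}\ \frac1{R^2}\int_{|x-x_0|<R}\int_{|y|<1}
\frac{|\{\phi,\zeta\}|^2}{(1+|\phi-a|^2)^2}\,\rd y\,\rd x\leqslant C_0\varepsilon,
\]
where $C_0$ depends only on $\sigma$ and~$\|\zeta\|_\infty$.
\end{lemma}

\begin{proof}
We assume that $t_0=0$ and $x_0=0$.
The constants in the $O$-terms below may depend on $a$, $b$, $\sigma$, an integer~$k$ and the sup norms of the data.
None of these changes if we translate the pair and subtract $b\cdot x_0$ from~$g$,
so all estimates are uniform in~$x_0$.

\medskip\noindent{\it Step 1. Choice of a complex time.}
Fix $k\geqslant1$.
Let $F=\sum_{j\leqslant k}f_jt^j$ and $G=\sum_{j\leqslant k}g_jt^j$ be the Taylor polynomials of $f$ and~$g$ in~$t$.
Only $\nabla f$ is given, and we normalize the coefficients by $f_j(0)=0$.
Both polynomials are entire in $(t,z)\in\CC^3$.
By~\eqref{eq:Transport}, the polynomial $\p_tG+\{F,G\}$ is divisible by~$t^k$,
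and its coefficients belong to~$B_{2\sigma}$.
Therefore
\begin{gather}\label{eq:Defect}
\p_tG+\{F,G\}=O(1)\quad\mbox{for}\quad|z|\leqslant3R,\quad|t|\leqslant\tau:=\re^{-6\sigma R/k}.
\end{gather}
For large~$R$ we have $\tau<1/2$, and $L_G\leqslant9\sigma R$ whenever $|z|\leqslant4R$ and $|t|\leqslant1$.
Apply~\eqref{eq:Mass1} to $G(\cdot,z)$ and integrate over $|z|<3R$.
It follows that there is a complex~$t$ with $|t|<\tau$ at which
\begin{gather}\label{eq:GoodTime}
\int_{|z|<3R}\frac{|\p_tG|^2\,\rd V}{(1+|G|^2)^2}=O(R^5\tau^{-2}).
\end{gather}
From now on, $F$ and~$G$ are evaluated at this~$t$.

\medskip\noindent{\it Step 2. The intersection number.}
Put $\tilde F:=F-(f_0-\phi)=\phi+\sum_{j=1}^kf_jt^j$.
Let $\chi(z)=\chi_0(z/R)$, where $\chi_0$ is a fixed cutoff function
that equals~$1$ for $|z|\leqslant2$ and is supported in $|z|<3$.
On the support of~$\chi$, \eqref{eq:Defect} and the assumption on~$\phi$ give
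\[
|\{\tilde F,G\}|\leqslant|\p_tG|+O(1)+O(\re^{3\varepsilon R})|\nabla G|.
\]
By \eqref{eq:Mass} and~\eqref{eq:GoodTime}, the quantities of Lemma~\ref{lem:LengthArea} for the pair $(\tilde F,G)$ satisfy
\[
E\leqslant C\sigma R,\quad D=O\big(R^5\re^{12\sigma R/k}+R^3\re^{6\varepsilon R}\big).
\]
Hence
\begin{gather}\label{eq:Intersection}
\int\chi^2\omega_{\tilde F-a}\wedge\omega_G\leqslant C\sigma\Big(\frac\sigma k+\varepsilon\Big)R^2+O(R\log R).
\end{gather}

\medskip\noindent{\it Step 3. Removal of the linear part.}
Let $\tilde G:=G-b\cdot z$.
On the support of~$\chi$ we have $|L_G-L_{\tilde G}|\leqslant\log2+L_{b\cdot z}=O(\log R)$.
Integrating by parts twice and applying~\eqref{eq:Mass} to $\tilde F-a$, we obtain
\[
\int\chi^2\omega_{\tilde F-a}\wedge(\omega_G-\omega_{\tilde G})
=\int(L_G-L_{\tilde G})\,\ri\p\bar\p(\chi^2)\wedge\omega_{\tilde F-a}=O(R\log R).
\]
Thus \eqref{eq:Intersection} also holds with $\tilde G$ in place of~$G$.

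Restrict the integral to the slab $|x|<R$, $|y|<1$, where $\chi=1$.
On this slab, $\phi$, $\zeta$ and their gradients are bounded,
while $\tilde F-\phi$, $\tilde G-\zeta$ and their gradients are $O(\tau R)$.
By~\eqref{eq:Wedge}, replacing $(\tilde F,\tilde G)$ with $(\phi,\zeta)$
changes the integral over the slab by $O(\tau R^3)$, which tends to zero.
The factor $(1+|\zeta|^2)^2$ is bounded there in terms of $\sigma$ and $\|\zeta\|_\infty$.
It remains to divide by~$R^2$, let $R\to\infty$, and then let $k\to\infty$.
\end{proof}

\begin{theorem}\label{thm:Rigidity}
The fluctuations of every homogeneous band-limited transport pair satisfy $\{\varphi,\zeta\}=0$.
Consequently,
\begin{gather}\label{eq:Linear}
\zeta_t+U\cdot\nabla\zeta+\{\varphi,b\cdot x\}=0,\qquad\gamma_t+U\cdot b=0 .
\end{gather}
\end{theorem}

\begin{proof}
Fix a time~$t_0$.
Subtracting a constant from~$g$, we may assume that $\gamma(t_0)=0$.
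Let $\theta$ be a smooth real even function that is supported in the unit disc and equals~$1$ near the origin.
For $0<\varepsilon\leqslant\sigma$, let $\varphi_\varepsilon$ be obtained from~$\varphi$
by the Fourier multiplier $1-\theta(\xi/\varepsilon)$.
It is the convolution of~$\nabla\varphi$ with an integrable kernel.
Hence it belongs to~$B_\sigma$, and its values depend continuously on the element of the hull.
Moreover, $\nabla(f-\varphi_\varepsilon)\in B_\varepsilon^2$.

The estimate of Lemma~\ref{lem:Key} for $\phi=\varphi_\varepsilon$ is uniform in~$x_0$,
so it is uniform on the hull.
Taking expectations, we get
\begin{gather}\label{eq:Mean}
\int_{|y|<1}\left\langle\frac{|\{\varphi_\varepsilon,\zeta\}|^2}{(1+|\varphi_\varepsilon-a|^2)^2}(\ri y)\right\rangle\rd y
\leqslant C_0\varepsilon\quad\mbox{for all }a\in\CC .
\end{gather}
For $|y|<1$, the gradient of~$\varphi_\varepsilon$ is bounded uniformly in~$\varepsilon$,
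and hence so is $\mathop{\rm Im}\varphi_\varepsilon$.
Let $\delta>0$ and integrate~\eqref{eq:Mean} over the real~$a$ with $|a|<\delta/\varepsilon+1$.
This gives
\[
\int_{|y|<1}\big\langle|\{\varphi_\varepsilon,\zeta\}(\ri y)|^2\,
\mathbf 1_{\{|\varepsilon\varphi_\varepsilon(\ri y)|<\delta\}}\big\rangle\,\rd y\leqslant C_1(\delta+\varepsilon)
\]
with $C_1$ independent of $\varepsilon$ and~$\delta$.

The multipliers $\theta(\xi/\varepsilon)$ and $\varepsilon|\xi|^{-1}(1-\theta(\xi/\varepsilon))$
are uniformly bounded and tend to zero for each $\xi\ne0$ as $\varepsilon\to0$.
By the spectral representation,
$\nabla\varphi_\varepsilon(\ri y)\to\nabla\varphi(\ri y)$ and $\varepsilon\varphi_\varepsilon(\ri y)\to0$ in $L^2(\Omega)$.
Letting first $\varepsilon$ and then $\delta$ tend to zero, we obtain
$\int_{|y|<1}\langle|\{\varphi,\zeta\}(\ri y)|^2\rangle\,\rd y=0$.
By continuity and the fullness of the support, $\{\varphi,\zeta\}=0$.
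The two equations~\eqref{eq:Linear} are now the fluctuating part and the mean of~\eqref{eq:Transport}.
\end{proof}

\begin{remark}
If $b=0$, the theorem says that the scalar is carried rigidly by the mean flow.
It applies to passive tracers and to all planar active scalars with divergence-free velocity,
including the surface quasi-geostrophic equation.

In this generality, an argument that uses only the first time derivative, as in~\cite{elgi2017a}, cannot succeed.
Take $f=h$ and $g=h^2+h_1$, where $K(h)$ has nonempty interior and the spectrum of~$h_1$ is close to the origin.
Then the spectrum of $\{f,g\}=\{h,h_1\}$ lies inside $K(g)$, although this bracket is in general nonzero.
\end{remark}

\begin{remark}\label{rem:NoHomogeneity}
Without homogeneity, suppose that $f(t_0,\cdot)$ is the sum of a linear function and a bounded function~$\varphi$.
Lemma~\ref{lem:Key} with $\varepsilon=0$ and the sub-mean value inequality show
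that the mean square of $\{\varphi,\zeta\}$ over discs of radius~$R$ tends to zero as $R\to\infty$,
uniformly in the centre.
\end{remark}

\section{Band-limited functions in involution}\label{sec:Involution}

We now solve the equation $\{\varphi,\zeta\}=0$ at a fixed time.

\begin{lemma}\label{lem:Involution}
Let $\varphi$ and~$\zeta$ be real nonconstant functions
with $\nabla\varphi\in B_\sigma^2$, $\zeta\in B_\sigma$ and $\{\varphi,\zeta\}=0$.
Then at least one of the following holds.
\begin{enumerate}\itemsep=0ex
\item The pair $(\varphi,\zeta)$ is parallel.
\item Both are functions of one real quadratic polynomial with definite quadratic part.
\item $\varphi=P(h)$ and $\zeta=Q(h)$ with real polynomials $P$ and~$Q$ and a real function $h\in B_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a representation $\varphi=P(h)$, $\zeta=Q(h)$ with real entire $P$, $Q$ and~$h$.
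Common right factors of dependent entire functions are known to exist~\cite{erem1996a}.
We include a construction in order to keep track of the real structure.

The map $(\varphi,\zeta)\colon\CC^2\to\CC^2$ is nonconstant and has rank at most one,
so all its fibres have pure dimension one.
By Remmert's rank theorem, its image germ at each point is an irreducible germ of a curve.
The set of all such germs is a Riemann surface, with normalizations as charts,
and the map lifts holomorphically to a connected component~$S$ of it.
The surface~$S$ is not compact, since it carries a nonconstant holomorphic function.
It is not hyperbolic, since it receives a nonconstant map from~$\CC^2$.
Hence its universal cover is~$\CC$.
Lifting once more, we obtain entire functions $h$, $P$ and~$Q$ with $\varphi=P(h)$ and $\zeta=Q(h)$.

Complex conjugation acts on~$S$ and fixes the image of~$\R^2$.
Its lift that fixes $h(0)$ is an antiholomorphic involution of~$\CC$, that is, a reflection,
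and it maps $h(z)$ to~$h(\bar z)$.
After an affine change of~$h$, we may assume that $h$ is real and $h(0)=0$.
Then $P$ and~$Q$ are real on the interval $h(\R^2)$, and hence on~$\R$.

Let $M(r,\cdot)$ denote the maximum modulus on the ball of radius~$r$.
P\'olya's inequality~\cite{poly1926a} states that
$M\big(cM(r/2,h),Q\big)\leqslant M(r,Q\circ h)$ for entire functions of one variable with $h(0)=0$,
where $c>0$ is an absolute constant.
We apply it on complex lines through the origin and obtain
\begin{gather}\label{eq:Polya}
M\big(cM(r/2,h),P\big)+M\big(cM(r/2,h),Q\big)=O(\re^{2\sigma r}).
\end{gather}
Thus $Q$ has order at most $1/d$ if $h$ is a polynomial of degree~$d$,
and order zero if $h$ is transcendental.
At the same time, $Q$ is nonconstant and bounded on $h(\R^2)$.
By the Phragm\'en--Lindel\"of principle,
a nonconstant entire function of order less than~$1/2$ is unbounded on every half-line,
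and one of order less than~$1$ is unbounded on every line.

If $h$ is a polynomial, it follows that $d=1$, or that $d=2$ and $h$ is bounded on one side on~$\R^2$.
This gives the first two cases.

If $h$ is transcendental, it follows that $h$ is bounded on~$\R^2$.
Since $M(\rho,Q)$ grows at least linearly, \eqref{eq:Polya} shows that $h$ is of exponential type.
Its type is positive, so $M(r/2,h)\geqslant\re^{\delta r}$ for some $\delta>0$ and arbitrarily large~$r$.
By~\eqref{eq:Polya} and Cauchy's estimates, $P$ and~$Q$ are polynomials.
Finally, $h\in B_\sigma$ by~\eqref{eq:Hull}.
\end{proof}

\begin{corollary}\label{cor:Instant}
For a homogeneous band-limited transport pair, at each instant
either $\zeta=0$, or $(\varphi,\zeta)$ is parallel,
or $\varphi=P(h)$ and $\zeta=Q(h)$ with real polynomials $P$ and~$Q$ and a real $h\in B_\sigma$.
\end{corollary}

\begin{proof}
If $\zeta$ is constant, then it is zero.
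If $\varphi$ is constant, we take $h=\zeta$.
By Theorem~\ref{thm:Rigidity}, it remains to exclude the second case of Lemma~\ref{lem:Involution}.

In that case $\zeta$ is not parallel, and it is constant on a family of concentric homothetic ellipses.
Every limit of its translates by vectors that tend to infinity is parallel.
The translates themselves are pairwise distinct.
They form a set of measure zero, because $\R^2$ carries no finite nonzero translation-invariant measure.
So $\zeta$ is parallel almost surely, and hence on the whole hull.
This is a contradiction.
\end{proof}

\section{Classification of band-limited solutions}\label{sec:Classification}

\subsection{Nonzero mean gradient}

If $b\ne0$, the evolution~\eqref{eq:Linear} is incompatible with a nonlinear relation between $\varphi$ and~$\zeta$.
To show this, we need a fact about functions of one variable.

\begin{lemma}\label{lem:OneVariable}
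Let $h$ be an entire function of exponential type on~$\CC$ that is real and bounded on~$\R$.
If $h'-\kappa=(h-r)Y$ for some $\kappa,r\in\CC$ and an entire function~$Y$, then $h$ is constant.
\end{lemma}

\begin{proof}
Suppose that $h$ is nonconstant.
Being real, it has the same positive type~$\sigma_0$ in the upper and lower half-planes.
By the Ahlfors--Heins theorem (\cite{ahlf1949a}, \cite[Section~7.2]{boas1954A}),
$\rho^{-1}\log|h(\rho\re^{\ri\vartheta})-r|\to\sigma_0|\sin\vartheta|$ as $\rho\to\infty$ for almost every~$\vartheta$.
The logarithmic derivative of a nonzero entire function of order at most one
is $O(\rho)$ along almost every ray~\cite{gund1988a}.
Hence $Y=h'/(h-r)-\kappa/(h-r)$ is $O(\rho)$ along almost every ray.
As $Y$ has finite order, the Phragm\'en--Lindel\"of principle shows that it is a polynomial of degree at most one.

Away from $\xi=0$, the Fourier transform of~$h$ satisfies $\ri\xi\hat h=Y(\ri\p_\xi)\hat h$.
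If $\deg Y=1$, this is a nonsingular linear differential equation,
so the compactly supported distribution~$\hat h$ vanishes for $\xi\ne0$.
If $Y$ is constant, the spectrum contains at most one nonzero point, and by symmetry it contains none.
In both cases $h$ is constant, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:Affine}
For a homogeneous band-limited transport pair with $b\ne0$, at each instant
either $(\varphi,\zeta)$ is parallel,
or the fields $\nabla\varphi$ and~$\nabla\zeta$ are linearly dependent over the constants.
\end{lemma}

\begin{proof}
The set~$J$ of instants at which neither alternative holds is open.
Suppose that it is nonempty.
For $t\in J$, Corollary~\ref{cor:Instant} gives $\varphi=P(h)$ and $\zeta=Q(h)$,
where $P$ and~$Q$ are nonconstant, $h$ is not parallel, and the rational function $P'/Q'$ is nonconstant.
By a real affine change of~$h$ we arrange that
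\[
Q(w)=\pm w^n+(\mbox{terms of degree at most }n-2).
\]
Let $s$ be the largest value of $|\xi|$ on the spectrum of~$\zeta$.

We do not know how these data depend on~$t$.
However, $J$ is uncountable, and the tuples $(t,Q,h,s)$ lie in a separable metric space
if we use locally uniform convergence on~$\CC^2$ for~$h$.
Hence there are $t_0\in J$ and $t_l\in J\setminus\{t_0\}$ with the same~$n$ and the same sign
such that $(t_l,Q_l,h_l,s_l)\to(t_0,Q,h,s)$.
From now on, objects without an index refer to~$t_0$.

Since $s_l\to s$, the spectrum of~$\zeta_t$ lies in the disc $|\xi|\leqslant s$.
Let $Q[\,\cdot\,,\cdot\,]$ denote the divided difference of~$Q$.
Then
\[
\zeta(t_l)-\zeta(t_0)=(Q_l-Q)(h_l)+Q[h_l,h]\,(h_l-h).
\]
We divide by $\delta_l:=|t_l-t_0|+\|Q_l-Q\|$ and pass to a subsequence
along which $(t_l-t_0)/\delta_l\to\mu$ and $(Q_l-Q)/\delta_l\to S$.
Here $\deg S\leqslant n-2$ and $|\mu|+\|S\|=1$.
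The factor $Q[h_l,h]$ converges to $Q'(h)\not\equiv0$.
By Cauchy's formula on small circles that avoid the zeros of $Q'(h)$,
the functions $(h_l-h)/\delta_l$ converge to an entire function~$Y$.
Thus
\[
\mu\zeta_t=S(h)+Q'(h)Y .
\]
If $\mu=0$, then $Q'$ divides~$S$, because $h$ takes all complex values.
This is impossible, as $S\ne0$ and $\deg S<\deg Q'$.
So $\mu\ne0$.
With $e:=(b_2,-b_1)$ we have $\{\varphi,b\cdot x\}=e\cdot\nabla\varphi$, and~\eqref{eq:Linear} yields
\begin{gather}\label{eq:Division}
P'(h)\,e\cdot\nabla h=-\zeta_t-U\cdot\nabla\zeta=S_1(h)+Q'(h)Y_1
\end{gather}
for a polynomial~$S_1$ and an entire function~$Y_1$.

Suppose that $P'/Q'$ has a pole $r\in\CC$, and let $\nu\geqslant0$ be the order of~$P'$ at~$r$.
By~\eqref{eq:Division}, $S_1$ is divisible by $(w-r)^\nu$.
Dividing~\eqref{eq:Division} by $(h-r)^\nu$, we obtain
$e\cdot\nabla h-\kappa=(h-r)Y_2$ with a constant~$\kappa$ and an entire function~$Y_2$.
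By Lemma~\ref{lem:OneVariable}, $h$ is constant on every real line with direction~$e$.
This contradicts the fact that $h$ is not parallel.

Hence $P'/Q'$ is a nonconstant polynomial, and $\deg P'\geqslant n$.
The function $e\cdot\nabla h$ is nonconstant, since $h$ is bounded and not parallel.
So $K(e\cdot\nabla h)$ contains a pair of points $\pm\eta\ne0$.
By~\eqref{eq:Hull}, the set $K(P'(h))$ contains $nK(h)=K(\zeta)$, and thus it contains a point~$\xi$ with $|\xi|=s$.
By the Titchmarsh--Lions theorem, both points $\xi\pm\eta$ belong to $K\big(P'(h)\,e\cdot\nabla h\big)$.
One of them lies outside the disc of radius~$s$.
This contradicts the first equality in~\eqref{eq:Division}.
\end{proof}

\subsection{Arbitrary number of layers}

\begin{theorem}\label{thm:Classification}
Let $\psi$ be a homogeneous band-limited solution of~\eqref{eq:Model}, with any $m\geqslant1$ and any $\beta\in\R$.
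Then its fluctuations solve the linearized model
\begin{gather}\label{eq:LinearSystem}
\zeta^i_t+U^i\cdot\nabla\zeta^i+\{\varphi^i,b^i\cdot x\}=0,\quad
\nabla\zeta=(\Delta+\mathsf F)\nabla\varphi,
\end{gather}
and each layer is of at least one of the following types.
\begin{itemize}\itemsep=0ex
\item[\rm(P)] Parallel: $\varphi^i$ and~$\zeta^i$ depend only on~$t$ and on one fixed linear form in~$x$.
\item[\rm(A)] Affine: $\varphi^i=\alpha_i\zeta^i$ with a real constant~$\alpha_i$.
\item[\rm(Z)] Zero mean gradient: $b^i=0$, and $\zeta^i$ is carried rigidly by~$U^i$.
At each instant either $\zeta^i=0$, or $(\varphi^i,\zeta^i)$ is parallel,
or $\varphi^i$ and~$\zeta^i$ are real polynomials in one real function from~$B_\sigma$.
\end{itemize}
Conversely, each of these conditions implies $\{\varphi^i,\zeta^i\}=0$,
and so they reduce~\eqref{eq:Model} to~\eqref{eq:LinearSystem}
and the equations $\gamma^i_t+U^i\cdot b^i=0$ for the means.
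\end{theorem}

\begin{proof}
The converse is obvious.
The system~\eqref{eq:LinearSystem} follows from Theorem~\ref{thm:Rigidity},
and the layers with $b^i=0$ are of type~(Z) by Corollary~\ref{cor:Instant}.
It remains to consider a layer with $b^i\ne0$.

The mean of $\nabla q^i$ is $b^i=(\mathsf F\langle\nabla\psi\rangle)^i+(0,\beta)$, and it does not depend on~$t$.
In view of the form of $\ker\mathsf F$, the differences $U^i-U^1$ are constant.
In the frame that moves with the velocity $U^1(t)$, the system~\eqref{eq:LinearSystem} has constant coefficients.
For each mode we have $\hat\varphi=(\mathsf F-|\xi|^2)^{-1}\hat\zeta$,
and \eqref{eq:LinearSystem} becomes a system of ordinary differential equations for~$\hat\zeta$ with constant coefficients.
These coefficients are bounded on each set $0<\delta\leqslant|\xi|\leqslant\sigma$.
Hence, for almost every mode, $\hat\varphi^i$ and~$\hat\zeta^i$ are exponential polynomials in~$t$.
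By Fubini's theorem, at almost every instant such a function
is nonzero on almost all modes on which it does not vanish identically.

Suppose that $(\varphi^i,\zeta^i)$ is parallel at every instant.
By the last observation, the wave vectors of all modes that ever occur in the layer lie on one line through the origin.
The layer is then of type~(P).

Otherwise the pair is nonparallel on a time interval.
The function $\zeta^i$ cannot vanish on the whole interval,
since \eqref{eq:LinearSystem} would then make $\varphi^i$ parallel.
By Lemma~\ref{lem:Affine}, there is a subinterval~$J$ on which $\varphi^i=\alpha(t)\zeta^i$
with a continuous real function~$\alpha$.
On~$J$,
\[
\hat\zeta^i_t=-\ri\big(U^i\cdot\xi+\alpha(t)(b^i_2\xi_1-b^i_1\xi_2)\big)\hat\zeta^i .
\]
As the pair is not parallel, the modes with $\hat\zeta^i\not\equiv0$ and $b^i_2\xi_1\ne b^i_1\xi_2$ have positive measure.
For such a mode, $|\hat\zeta^i|$ is constant on~$J$.
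So $\hat\zeta^i(t)\overline{\hat\zeta^i(\bar t)}$ is a nonzero constant on~$\CC$.
An exponential polynomial without zeros is a single exponential, and therefore $\alpha$ is constant on~$J$.
The exponential polynomials $\hat\varphi^i-\alpha\hat\zeta^i$ vanish on~$J$, and hence for all~$t$.
The layer is of type~(A).
\end{proof}

\subsection{Flows without mean shear}

The hypothesis on~$\mathsf F$ in the next statement always holds for $m=2$.
It also holds for the three-layer ocean data of \cite[Section~2.5]{kova2026a}.

\begin{corollary}\label{cor:NoShear}
Let $m\geqslant2$ and $\beta\ne0$, and suppose that no eigenvector of\/~$\mathsf F$ has a zero component.
Let $\psi$ be a homogeneous band-limited solution of~\eqref{eq:Model} with $U^1=\dots=U^m$.
Up to a generalized Galilean boost along~$x_1$ and summands independent of~$x$, it is of one of the forms
\begin{gather*}
\solution\psi=\sum_{j=1}^mw_j(t,k\cdot x)\,e_j,\quad(\Delta+\lambda_j)\p_tw_j+\beta\p_1w_j=0,\\
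\solution\psi=\sum_{j=1}^mw_j(x_1-ct,x_2)\,e_j,\quad\Delta w_j+\Big(\lambda_j-\frac\beta c\Big)w_j=0,
\end{gather*}
with a constant vector $k\in\R^2$ or a real constant $c\ne0$, respectively.
\end{corollary}

\begin{proof}
Here $b^i=(0,\beta)$ for all~$i$.
Since $\sum_iH_i(\mathsf F\psi)^i=0$, we have $\sum_iH_i\gamma^i=0$.
The equations $\gamma^i_t+U^i\cdot b^i=0$ then show that the mean velocity is zonal.
We remove it by a generalized Galilean boost, which is a symmetry of~\eqref{eq:Model}.

Write $\varphi=\sum_jw_je_j$.
By~\eqref{eq:LinearSystem}, $\hat w_j$ oscillates with the frequency $\beta\xi_1/(\lambda_j-|\xi|^2)$.
For $\xi_1\ne0$ these $m$ frequencies are distinct.
By the hypothesis on~$\mathsf F$, a mode with $\xi_1\ne0$ that occurs in some~$w_j$ thus occurs in every~$\varphi^i$.
If there are no such modes, the solution is zonal and has the first form.
Suppose that there are such modes.

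If all layers are of type~(P), their directions agree, and we again obtain the first form.
Otherwise $\varphi^i=\alpha\zeta^i$ for some~$i$.
Comparing frequencies, we find that $\alpha(\lambda_j-|\xi|^2)=1$ on all modes of~$w_j$ with $\xi_1\ne0$.
Hence $\alpha\ne0$, and $\varphi^l-\alpha\zeta^l$ is independent of~$x_1$ in every layer~$l$.
The identity $\{\varphi^l,\zeta^l\}=0$ becomes $\p_1\varphi^l\,\p_2(\varphi^l-\alpha\zeta^l)=0$.
Both factors are analytic in~$x$, and the first is not identically zero for almost every~$t$.
So $\varphi=\alpha\zeta$ in all layers, which gives the second form with $c=\alpha\beta$.
\end{proof}

\section{Single-layer models}\label{sec:OneLayer}

For the Euler equations $b=0$, and Theorem~\ref{thm:Classification} leaves room for nonlinear polynomial relations.
We exclude them by studying the complex curve on which the stream function would be critical.
Below, the hull of $h\in B_\sigma$ is the closure of its translates under locally uniform convergence.

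\begin{lemma}\label{lem:NoPolynomial}
Let a real function $h\in B_\sigma$ satisfy $\Delta\big(P(h)\big)=Q(h)$,
where $P$ and~$Q$ are real polynomials and $\deg P\geqslant2$.
Then, for every invariant probability measure on the hull of~$h$, almost every element of the hull is parallel.
\end{lemma}

\begin{proof}
All elements of the hull satisfy the same equation.
We may assume that the measure is carried by the nonconstant ones, and we write $h$ for a random element.
Put $\varphi:=P(h)$, choose a root~$r$ of~$P'$, and let $Z$ be the curve $h=r$ in~$\CC^2$.
It is nonempty.
Let $\rd A$ be its area measure, counted with multiplicities.
Let $\nu:=\nabla w/|\nabla w|$ for a local defining function~$w$ of~$Z$,
and let $Z_0$ be the part of~$Z$ with $x\in(0,1)^2$.

\medskip\noindent{\it Step 1. Two mass bounds.}
We claim that
\begin{gather}\label{eq:MassZ}
\Big\langle\int_{Z_0\cap\{|y|<R\}}\rd A\Big\rangle\leqslant\sigma R,\qquad
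\Big\langle\int_{Z_0}\frac{|y\cdot\nu|^2}{|y|^3}\,\rd A\Big\rangle\leqslant2\sigma .
\end{gather}
For $\delta>0$, the function $\Lambda_\delta:=\log(\delta^2+|h-r|^2)$ is plurisubharmonic.
Its mean $N_\delta$ depends only on~$y$, and so it is convex.
As $N_\delta(y)\leqslant2\sigma|y|+\mathrm{const}$, we have $|\nabla N_\delta|\leqslant2\sigma$.
With polar coordinates $(\rho,\vartheta)$ in the $y$-plane, it follows that
\[
\int_{|y|<R}\Delta N_\delta\,\rd y\leqslant4\pi\sigma R,\qquad
\int\sum_{j,k}\frac{y_jy_k}{|y|^3}\p_j\p_kN_\delta\,\rd y
=\int_0^{2\pi}\!\!\int_0^\infty\p_\rho^2N_\delta\,\rd\rho\,\rd\vartheta\leqslant8\pi\sigma .
\]
The mean of $\p_{z_j}\p_{\bar z_k}\Lambda_\delta$ is $\frac14\p_j\p_kN_\delta$.
By the Poincar\'e--Lelong formula,
$\p_{z_j}\p_{\bar z_k}\Lambda_\delta\,\rd V$ converges weakly to $\pi\nu_j\bar\nu_k\,\rd A$ as $\delta\to0$.
Fatou's lemma gives~\eqref{eq:MassZ}.

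Put $u:=z_1+\ri z_2$ and $v:=z_1-\ri z_2$, so that $\Delta=4\p_u\p_v$.
A line on which $u$ or~$v$ is constant meets~$\R^2$ in one point and is a graph over the whole $y$-plane.
If $Z$ contained such lines with positive probability, their real points would have positive intensity.
The first mean in~\eqref{eq:MassZ} would then grow at least like~$R^2$.
So almost surely $Z$ contains no such line.

\medskip\noindent{\it Step 2. The slope of~$Z$.}
Let $p_0\geqslant2$ and~$q_0$ be the orders of $P-P(r)$ and~$Q$ at~$r$.
Consider a component~$\Gamma$ of~$Z$ of multiplicity~$d$, and put $p:=dp_0$.
Near a generic point of~$\Gamma$ there is a defining function~$w$
such that $\varphi-P(r)=w^p$ and $h$ is a holomorphic function of~$w$.
The equation for~$\varphi$ takes the form
\begin{gather}\label{eq:w}
p(p-1)\nabla w\cdot\nabla w+p\,w\Delta w=S(w),\quad S(w):=w^{2-p}Q(h).
\end{gather}
By Step~1, $\nabla w\cdot\nabla w=4w_uw_v$ does not vanish identically on~$\Gamma$.
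So $S$ is holomorphic and $S(0)\ne0$.
In particular $dq_0=p-2$, that is, $d(p_0-q_0)=2$.
Thus $p$ and the number $S(0)^p=\lim_{s\to r}Q(s)^p(P(s)-P(r))^{2-p}$ are determined by $P$, $Q$ and~$r$.

On~$\Gamma$ we have $\p_u^p\varphi=p!\,w_u^p$ and $\p_v^p\varphi=p!\,w_v^p$.
By~\eqref{eq:w} and continuity, the product $\p_u^p\varphi\,\p_v^p\varphi$
is equal on all of~$Z$ to one nonzero constant, which does not depend on~$h$.
Both factors are $O(\re^{\sigma|y|})$, with $\sigma$ enlarged so that $\varphi\in B_\sigma$.
Therefore
\[
\ell:=\frac1p\log\left|\frac{\p_u^p\varphi}{\p_v^p\varphi}\right|
\]
is pluriharmonic near~$Z$ and satisfies $|\ell|\leqslant C(1+|y|)$ on~$Z$, with $C$ independent of~$h$.
At generic points of~$Z$ we have $\ell=\log|w_u/w_v|$.

\medskip\noindent{\it Step 3. The components of~$Z$ are lines.}
Fix $s>0$.
We have $|y\cdot\nabla w|\geqslant|y|\,\big||w_u|-|w_v|\big|$ and $|\nabla w|^2=2(|w_u|^2+|w_v|^2)$.
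Hence
\begin{gather}\label{eq:Transversal}
|y\cdot\nu|\geqslant c_s|y|\quad\mbox{wherever}\quad|\ell|>s,\quad\mbox{with }c_s>0 .
\end{gather}
Choose a smooth convex function~$\Theta$ with $|\Theta'|\leqslant1$
that vanishes on $[-s,s]$ and satisfies $\Theta''>0$ elsewhere.
Choose smooth cutoff functions $\eta$ and~$\chi$ on~$\R^2$
that equal~$1$ on the unit disc and are supported in the disc of radius~$2$.
Let $\Psi:=\eta(x/L)\chi(y/R)$.
By Stokes' theorem on the analytic curve~$Z$,
\[
\int_Z\Psi\,\ri\p\bar\p\Theta(\ell)=\int_Z\Theta(\ell)\,\ri\p\bar\p\Psi .
\]
We take expectations, divide by~$L^2$ and let $L\to\infty$.
By translation invariance and the first bound in~\eqref{eq:MassZ}, the terms with derivatives of~$\eta$ disappear.
Using the bound on~$\ell$ and then~\eqref{eq:Transversal}, we obtain
\[
\Big\langle\int_{Z_0\cap\{|y|<R\}}\!\!\ri\p\bar\p\Theta(\ell)\Big\rangle
\leqslant\frac CR\Big\langle\int_{Z_0\cap\{R\leqslant|y|\leqslant2R,\ |\ell|>s\}}\!\!\rd A\Big\rangle
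\leqslant C_s\Big\langle\int_{Z_0\cap\{|y|\geqslant R\}}\frac{|y\cdot\nu|^2}{|y|^3}\,\rd A\Big\rangle .
\]
The right-hand side tends to zero as $R\to\infty$, by the second bound in~\eqref{eq:MassZ}.
So the nonnegative form $\ri\p\bar\p\Theta(\ell)=\Theta''(\ell)\,\ri\p\ell\wedge\bar\p\ell$
vanishes on~$Z$ almost surely.
Letting $s\to0$ along a sequence, we conclude that $\ell$ is constant on each component~$\Gamma$.
The holomorphic function $w_u/w_v$ on~$\Gamma$ has constant modulus, so it is constant, and $\Gamma$ is a line.

\medskip\noindent{\it Step 4. Uniqueness.}
Let $e\in\CC^2$ be the direction of such a line, and put $Y:=e\cdot\nabla w$.
This function vanishes on~$\Gamma$.
Differentiating~\eqref{eq:w} along~$e$ gives
\[
2p(p-1)\nabla w\cdot\nabla Y+p\,w\Delta Y=\big(S'(w)-p\Delta w\big)Y .
\]
Suppose that $Y=w^jY_0$ with $j\geqslant1$ and $Y_0\not\equiv0$ on~$\Gamma$.
The terms of order $j-1$ in~$w$ then give $pj(2p+j-3)Y_0\,\nabla w\cdot\nabla w=0$ on~$\Gamma$, which is false.
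Hence $Y=0$, and $e\cdot\nabla h=0$ on~$\CC^2$.
Since $h$ is real, it is annihilated by the real and the imaginary parts of $e\cdot\nabla$.
So it is parallel.
\end{proof}

\begin{theorem}\label{thm:OneLayer}
Let $m=1$, $\lambda\leqslant0$ and $\beta\in\R$.
For every homogeneous band-limited solution of~\eqref{eq:Model},
either $\varphi$ depends only on~$t$ and on one fixed linear form in~$x$, or
\[
\solution\varphi=w\Big(x-\int c\,\rd t\Big),\quad\Delta w+\kappa^2w=0,\quad c=U+\frac{(b_2,-b_1)}{\lambda-\kappa^2},
\]
with a constant $\kappa>0$ and a bounded function~$w$.

In particular, every homogeneous band-limited solution of the two-dimensional Euler equations
is stationary in the frame of its mean flow.
In this frame, the spectrum of its velocity lies on a line through the origin or on a circle centred at the origin.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:Classification} and assume that the layer is not of type~(P).
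If it is of type~(A), then $\alpha_1\ne0$, and $\varphi=\alpha_1\zeta$ is a bounded eigenfunction of the Laplacian.

If it is of type~(Z), then $\zeta$ is carried rigidly by~$U$.
The same holds for~$\varphi$, since $\hat\zeta=(\lambda-|\xi|^2)\hat\varphi$.
Fix an instant.
The function~$\varphi$ is not parallel and $\zeta\ne0$.
Hence $\varphi=P(h)$ and $\Delta\varphi=Q(h)$ for real polynomials $P$ and~$Q$ and a real $h\in B_\sigma$.
The map $h\mapsto\nabla\big(P(h)\big)$ is a continuous equivariant surjection
from the hull of~$h$ onto the hull of~$\nabla\varphi$.
By the Markov--Kakutani theorem, the invariant measure on the latter hull lifts to an invariant measure on the former.
If $\deg P\geqslant2$, Lemma~\ref{lem:NoPolynomial} shows that $\varphi$ is parallel almost surely,
and hence on the whole hull.
This is a contradiction, so $\deg P=1$.
Then $K(Q(h))\subset K(h)$, and $\deg Q\leqslant1$ by~\eqref{eq:Hull}.
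Thus, up to an additive constant, $\varphi$ is again a bounded eigenfunction of the Laplacian.

In both cases the eigenfunction is nonconstant, so its eigenvalue is a negative number~$-\kappa^2$.
The formula for~$c$ follows from~\eqref{eq:LinearSystem}.
\end{proof}

\section{Further exact solutions}\label{sec:Examples}

We give two families of stationary solutions of the three-layer model
that are not covered by the layerwise affine ansatz of~\cite{kova2026a}.
They exist for all values of the coupling coefficients and of~$\beta$.

\medskip\noindent{\it A quadratic relation in the middle layer.}
Put $\kappa^2:=\frac12f_{21}+\frac14f_{23}$ and
\[
h:=\cos\kappa x_1+\cos\kappa x_2,\quad
h_2:=2\cos\kappa x_1\cos\kappa x_2,\quad
h_4:=\tfrac12(\cos2\kappa x_1+\cos2\kappa x_2).
\]
Then $h^2=1+h_2+h_4$.
The three functions are eigenfunctions of~$-\Delta$ with the eigenvalues $\kappa^2$, $2\kappa^2$ and~$4\kappa^2$.
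For arbitrary real constants $A$ and~$B$, set
\begin{gather*}
\solution\psi^1=-\frac{f_{12}A}{\kappa^2}h+\frac B{f_{21}}h_2-\frac{\beta x_2}{2\kappa^2},\quad
\psi^2=Ah,\quad
\psi^3=-\frac{f_{32}A}{3\kappa^2}h+\frac B{f_{23}}h_4-\frac{\beta x_2}{4\kappa^2}.
\end{gather*}
Direct substitution gives $q^1=-(2\kappa^2+f_{12})\psi^1$, $q^3=-(4\kappa^2+f_{32})\psi^3$ and
\[
q^2=B(h^2-1)-\Big(\kappa^2+f_{21}+f_{23}+\frac{f_{21}f_{12}}{\kappa^2}+\frac{f_{23}f_{32}}{3\kappa^2}\Big)Ah .
\]
Hence $\psi$ solves~\eqref{eq:Model}.
For $AB\ne0$, the middle layer is of type~(Z) and of no other type.
The mean shear cancels the planetary vorticity gradient in this layer,
as Theorem~\ref{thm:Classification} requires.
For the ocean data of \cite[Section~2.5]{kova2026a}, the period $2\pi/\kappa$ is about $407$~km.

\medskip\noindent{\it A jet between two wave fields.}
Let $\kappa>0$, and let $w$ be any bounded solution of $\Delta w+\kappa^2w=0$.
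Let $s(x_2)$ be any function whose derivative is bounded and has compact spectrum that avoids~$\pm\kappa$.
For $j=1,3$, let $s_j$ be a solution with bounded derivative of
$s_j''+\kappa^2s_j+f_{j2}s+\beta x_2=0$.
Set
\begin{gather*}
\solution\psi^1=\frac w{f_{21}}+s_1(x_2),\quad\psi^2=s(x_2),\quad\psi^3=-\frac w{f_{23}}+s_3(x_2).
\end{gather*}
Then $q^j=-(\kappa^2+f_{j2})\psi^j$ for $j=1,3$, and $q^2$ depends on~$x_2$ only.
So $\psi$ solves~\eqref{eq:Model}.
It is homogeneous if, for example, $w$ and~$s'$ are almost periodic.
Thus a parallel layer with an essentially arbitrary profile can coexist with nonparallel affine layers.

\section{Conclusion}\label{sec:Conclusion}

We have shown that a homogeneous band-limited scalar cannot be stirred nontrivially
by a homogeneous band-limited planar incompressible flow and remain band-limited.
For the multi-layer quasi-geostrophic problem, this means that every homogeneous band-limited solution
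is a superposition of linear waves whose nonlinear interaction cancels.
In particular, no finite set of nonzero wave vectors supports an exact solution in which the modes exchange energy with one another,
whatever the number of layers.
Theorem~\ref{thm:Classification} lists the ways in which the cancellation can occur in a layer.
Corollary~\ref{cor:NoShear} and Theorem~\ref{thm:OneLayer} identify settings
in which the plane waves and the Helmholtz waves are the only possibilities,
and Section~\ref{sec:Examples} shows that in general they are not.

The results have two limits.
First, the classification does not cover solutions that decay at infinity,
for which we have only the estimate of Remark~\ref{rem:NoHomogeneity}.
Homogeneity cannot simply be dropped from Theorem~\ref{thm:OneLayer},
since every radial stream function solves the Euler equations.
We do not know whether every band-limited Euler flow of finite energy is radial,
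or whether the Jacobian in Remark~\ref{rem:NoHomogeneity} must vanish identically.
Second, Theorem~\ref{thm:Classification} describes each layer separately.
It does not determine which pairs of polynomials can be realized in a layer of type~(Z) for a given stratification.

\end{document}
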